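\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Aop}{A^\circ}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\Gfcd}{Gfcd}
\DeclareMathOperator{\Ggldim}{Ggldim}
\DeclareMathOperator{\Gwgldim}{Gwgldim}
\DeclareMathOperator{\sfli}{sfli}
\DeclareMathOperator{\splf}{splf}
\DeclareMathOperator{\FFD}{FFD}
\DeclareMathOperator{\s}{s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Co}{C}

\title{Symmetry of Gorenstein weak global dimension is elementary}
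\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Christensen, Estrada, and
  Thompson that every ring has the same Gorenstein weak global
  dimension on the left and on the right. The proof needs only
  character modules and basic properties of Ext and Tor. In
  particular, it is independent of the work of \v{S}aroch and
  \v{S}\v{t}ov\'{\i}\v{c}ek on Gorenstein flat modules.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Classical facts about homological dimensions tend to have Gorenstein
counterparts, but these can be much harder to prove. The weak global
dimension, for instance, is left--right symmetric simply because Tor
measures it on both sides. Symmetry of the Gorenstein weak global
dimension was conjectured by Bennis \cite{Ben}, who proved it for
coherent rings. Emmanouil \cite{Emm} showed that the left and right
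invariants agree when both are finite, and Christensen, Estrada, and
Thompson \cite{CET} settled the conjecture. Their paper has two
arguments, one through the Gorenstein flat-cotorsion dimension and a
shorter one sketched in a remark. Both rest on the theory of
projectively coresolved Gorenstein flat modules due to \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}.

In Section~\ref{sec:1} we prove symmetry with textbook homological
algebra; no cotorsion pairs and no closure properties of Gorenstein
flat modules are used. A bound on the Gorenstein flat dimensions of
left modules bounds two classical invariants on the right: the flat
dimensions of injective modules and the finitistic flat dimension.
Theorem~\ref{thm:key} says that these two together bound the flat
dimensions of injective left modules. For Artin algebras this goes
back to Auslander and Reiten \cite[Prop.~6.10]{AR}. For general rings
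the obstacle is that the double character module of a flat module need
not be flat. The main step, Lemma~\ref{lem:key}(b), shows that in the
situation at hand it still has finite flat dimension.

The symmetry theorem \cite[Thm.~1.4]{CET} includes one more condition,
stated in terms of the Gorenstein flat-cotorsion dimension. We treat
it in Section~\ref{sec:2}, again without \cite{SS}, and we also
recover the comparison with the Gorenstein global dimension from
\cite[Thm.~2.3]{CET}. Nothing in that section is needed for symmetry.
\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}
Let $A$ be a nonzero associative unital ring. Modules are left
modules, and $\Aop$ is the opposite ring. For a complex $X$ we write
$\Co_v(X)$ for the cokernel of $X_{v+1}\to X_v$. An $A$-module is
\emph{Gorenstein flat} if it has the form $\Co_0(T)$ for an acyclic
complex $T$ of flat modules such that $E\otimes_A T$ is acyclic for
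every injective $\Aop$-module $E$. The Gorenstein flat dimension
$\Gfd_A M$ is the least length of a resolution of $M$ by such modules,
and $\Gwgldim(A)$ is its supremum over all $A$-modules. The suprema of
the flat dimensions of the injective $A$-modules and of the
$A$-modules of finite flat dimension are denoted $\sfli(A)$ and
$\FFD(A)$, and we set
\begin{equation*}
  \s(A) = \max\{\sfli(A),\FFD(A)\}\:.
\end{equation*}

The character module functor
$(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$ is faithfully exact.
For an $A$-module $N$ and an $\Aop$-module $X$ one has
\begin{equation*}
  \Ext_A^i(N,X^+) \cong \Tor^A_i(X,N)^+ \cong \Ext_{\Aop}^i(X,N^+)\:.
\end{equation*}
Hence $\id_{\Aop}N^+=\fd_A N$ holds, and every character module $C$ is
\emph{cotorsion}, that is, $\Ext^1(F,C)=0$ for all flat modules $F$.

We view $\Ext_A^{n+1}(Z,N)$ as the group of Yoneda classes of exact
sequences $0\to N\to B^0\to\cdots\to B^n\to Z\to0$; see
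\cite[Chap.~III]{Mac}. Such a sequence is \emph{trivial} if its class
is zero. This means that a chain of morphisms, each the identity on
$N$ and $Z$, joins it to a splice of split short exact sequences. It
follows that exact functors of either variance preserve triviality. By
naturality it also follows that, for a trivial sequence, the composite
$\Tor^A_{i+n+1}(X,Z)\to\Tor^A_i(X,N)$ of the connecting maps is zero.

\section{Symmetry via character modules}
\label{sec:1}

\noindent
The first lemma passes from products to double character modules. It
is an instance of the fact that a definable class containing $N$ also
contains $N^{++}$, see Prest \cite[Sec.~3.4]{Pre}; compare
Cort\'es-Izurdiaga \cite{Cor} and El Maaouy \cite[Lem.~4.8]{ElM}. We
give a direct proof in the manner of Chase \cite{Cha}.

\begin{lem}
  \label{lem:powers}
  Let $N$ be an $A$-module and $n\ge0$ an integer. If $\fd_A N^J\le n$
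  holds for every set $J$, then $\fd_A N^{++}\le n$ holds.
\end{lem}

\begin{proof}
  Let $X$ be an $\Aop$-module and $P$ a free resolution of $X$ with a
  chosen basis. The boundary of a basis element involves finitely many
  basis elements of lower degree, so $P$ is the directed union of the
  subcomplexes $L$ that are spanned by finitely many basis elements.
  For an $A$-module $Y$ set $h_L(Y)=\HH_{n+1}(L\otimes_A Y)$; then
  $\Tor^A_{n+1}(X,Y)=\varinjlim_L h_L(Y)$. The complex $L\otimes_A Y$
  consists of finite sums of copies of $Y$, with differentials given
  by matrices over $A$. As $(-)^J$ and $(-)^{++}$ are exact functors,
  there are isomorphisms, natural in $L$,
  \begin{equation*}
    h_L(N^J)\cong h_L(N)^J \qquad\text{and}\qquad
    h_L(N^{++})\cong h_L(N)^{++}\:.
  \end{equation*}

  Fix $L$ and take $J=h_L(N)$. Since $\Tor^A_{n+1}(X,N^J)=0$, the
  element $(x)_{x\in J}$ of $h_L(N)^J$ vanishes in $h_{L'}(N)^J$ for
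  some $L'\supseteq L$. This says that the map $h_L(N)\to h_{L'}(N)$
  is zero, and then so is its double dual
  $h_L(N^{++})\to h_{L'}(N^{++})$. As $L$ was arbitrary,
  $\Tor^A_{n+1}(X,N^{++})=0$.
\end{proof}

Part (a) of the next lemma is a case of a result of Christensen,
Estrada, Liang, Thompson, and Wang \cite[Prop.~1.10]{CELTW}; here it
is proved by dimension shifting alone.

\begin{lem}
  \label{lem:key}
  Assume that $n=\s(A)$ is finite, and let $N$ be an $A$-module of
  finite flat dimension.
  \begin{enumerate}
  \item[(a)] If $N$ is cotorsion, then $\id_A N\le n$ holds.
  \item[(b)] One has $\fd_A N^{++}\le n$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Choose an exact sequence with each $I^j$ injective,
  \begin{equation*}
    \xi\colon\quad 0\lra N\lra I^0\lra\cdots\lra I^n\lra Z\lra 0\:.
  \end{equation*}
  The modules $N,I^0,\dots,I^n$ have finite flat dimension. Hence so
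  has $Z$, and therefore $\fd_A Z\le n$.

  (a) Let $N'$ be the kernel of $I^n\to Z$. An $n^{\mathrm{th}}$
  syzygy of $Z$ is flat and $N$ is cotorsion, so one has
  $\Ext^1_A(Z,N')\cong\Ext_A^{n+1}(Z,N)=0$. Thus $N'$ is a summand of
  $I^n$ and hence injective.

  (b) The class of the dual sequence $\xi^+$ lies in
  $\Ext^{n+1}_{\Aop}(N^+,Z^+)$, and this group is zero as
  $\id_{\Aop}Z^+=\fd_A Z\le n$. So $\xi^+$ is trivial, and hence so is
  \begin{equation*}
    \xi^{++}\colon\quad 0\lra N^{++}\lra (I^0)^{++}\lra\cdots\lra
    (I^n)^{++}\lra Z^{++}\lra 0\:.
  \end{equation*}
  For every $\Aop$-module $X$ the composite of connecting maps
  \begin{equation*}
    \Tor^A_{2n+2}(X,Z^{++})\lra\Tor^A_{n+1}(X,N^{++})
  \end{equation*}
  is therefore zero. On the other hand, every power of $I^j$ is
  injective, so Lemma~\ref{lem:powers} yields $\fd_A(I^j)^{++}\le n$.
  This makes each of the connecting maps surjective. Thus
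  $\Tor^A_{n+1}(X,N^{++})=0$.
\end{proof}

\begin{thm}
  \label{thm:key}
  There is an inequality $\sfli(\Aop)\le\s(A)$.
\end{thm}

\begin{proof}
  Assume that $n=\s(A)$ is finite and let $E$ be an injective
  $\Aop$-module. A surjection $F\to E^+$ with $F$ free gives
  embeddings $E\to E^{++}\to F^+$, so $E$ is a summand of $F^+$. The
  module $F^{++}$ is cotorsion, and it has finite flat dimension by
  Lemma~\ref{lem:key}(b). Now Lemma~\ref{lem:key}(a) yields
  \begin{equation*}
    \fd_{\Aop}E\le\fd_{\Aop}F^+=\id_A F^{++}\le n\:. \qedhere
  \end{equation*}
\end{proof}

It remains to relate these invariants to Gorenstein flat dimensions.
The arguments in the next two lemmas are standard, see Emmanouil
\cite[Lems.~5.1 and 5.2]{Emm}, and are included for completeness. Both
use the following observation, which is immediate by induction on
$\fd_{\Aop}N$: If $T$ is an acyclic complex of flat $A$-modules and
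$N$ an $\Aop$-module of finite flat dimension, then $N\otimes_A T$ is
acyclic.

\begin{lem}
  \label{lem:lower}
  One has $\s(\Aop)\le\Gwgldim(A)$. If $\s(\Aop)$ is infinite, then
  some $A$-module has infinite Gorenstein flat dimension.
\end{lem}

\begin{proof}
  Let $N$ be an $\Aop$-module that is injective or has finite flat
  dimension. For a Gorenstein flat module $G=\Co_0(T)$, with $T$ as in
  the definition, one has
  $\Tor_i^A(N,G)\cong\HH_i(N\otimes_A T)=0$ for $i\ge1$. By dimension
  shifting, $\Tor_i^A(N,M)=0$ holds for every $A$-module $M$ and
  $i>\Gfd_A M$. This proves the inequality. If $\s(\Aop)$ is infinite,
  then for every $k\ge1$ there are such a module $N_k$ and an
  $A$-module $M_k$ with $\Tor_k^A(N_k,M_k)\ne0$. The sum
  $\bigoplus_k M_k$ then has infinite Gorenstein flat dimension.
\end{proof}

\begin{lem}
  \label{lem:upper}
  If $\sfli(\Aop)$ is finite, then $\Gwgldim(A)\le\sfli(A)$ holds.
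\end{lem}

\begin{proof}
  Assume that $n=\sfli(A)$ is finite and let $M=M^0$ be an $A$-module.
  For $j\ge0$ choose exact sequences $0\to M^j\to I^j\to M^{j+1}\to0$
  with $I^j$ injective, and let $K^j$ be the $n^{\mathrm{th}}$ syzygy
  in a projective resolution of $M^j$. The Horseshoe Lemma gives exact
  sequences
  \begin{equation*}
    0\lra K^j\lra W^j\lra K^{j+1}\lra0\:,
  \end{equation*}
  where $W^j$ is an $n^{\mathrm{th}}$ syzygy of $I^j$ and hence flat.
  Splice them with a projective resolution of $K^0$ to get an acyclic
  complex $T$ of flat modules with $\Co_0(T)\cong K^0$. Every
  injective $\Aop$-module $E$ has finite flat dimension, so
  $E\otimes_A T$ is acyclic. Thus $K^0$ is Gorenstein flat and
  $\Gfd_A M\le n$.
\end{proof}

We can now prove the equivalence of the first four conditions in
\cite[Thm.~1.4]{CET}; the fifth is added in Theorem~\ref{thm:fc}.

\begin{thm}
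  \label{thm:sym}
  For every ring $A$, the conditions below are equivalent.
  \begin{enumerate}
  \item[$(i)$] $\Gwgldim(A)$ is finite.
  \item[$(ii)$] $\Gfd_A M$ is finite for every $A$-module $M$.
  \item[$(iii)$] Both $\sfli(A)$ and $\sfli(\Aop)$ are finite.
  \item[$(iv)$] Every module over $A$ or $\Aop$ has finite Gorenstein
    flat dimension.
  \end{enumerate}
\end{thm}

\begin{proof}
  Each of $(i)$ and $(iv)$ trivially implies $(ii)$. If $(ii)$ holds,
  then $\s(\Aop)$ is finite by Lemma~\ref{lem:lower}. It bounds
  $\sfli(\Aop)$ by definition and $\sfli(A)$ by Theorem~\ref{thm:key},
  so $(iii)$ holds. Finally, $(iii)$ implies $(i)$ and $(iv)$ by
  Lemma~\ref{lem:upper} applied to $A$ and $\Aop$.
\end{proof}

The first equality below is Bennis's conjecture \cite[Conj.~1.1]{Ben},
that is, \cite[Cor.~1.5]{CET}.

\begin{cor}
  \label{cor:sym}
  For every ring $A$ there are equalities
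  \begin{equation*}
    \Gwgldim(A)=\Gwgldim(\Aop)=\s(A)=\s(\Aop)\:.
  \end{equation*}
\end{cor}

\begin{proof}
  If $\s(A)$ is finite, then so is $\sfli(\Aop)$ by
  Theorem~\ref{thm:key}, and Lemma~\ref{lem:upper} applies. Thus
  $\Gwgldim(A)\le\s(A)$ always holds. Combine this with
  Lemma~\ref{lem:lower}, for both $A$ and $\Aop$, to get
  \begin{equation*}
    \Gwgldim(A)\le\s(A)\le\Gwgldim(\Aop)\le\s(\Aop)\le\Gwgldim(A)\:.
    \qedhere
  \end{equation*}
\end{proof}

\begin{rmk}
  The last step in the proof of Theorem~\ref{thm:key} is close to a
  result of Bouchiba \cite{Bou}: a module $M$ with a Gorenstein flat
  syzygy has finite flat dimension provided that $M^+$ has. The
  invariant $\s(A)$ is studied in \cite{CELTW}, alongside the
  Gorenstein flat-cotorsion dimension. In view of that paper and of
  \cite{Li}, which we know only by its title, we claim no novelty for
  the statements of Theorem~\ref{thm:key} and
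  Corollary~\ref{cor:sym}; what we offer is the proof through
  Lemma~\ref{lem:key}(b). That proof uses the hypothesis on all
  modules at once. It does not reprove the auxiliary result
  \cite[Cor.~1.2]{CET} on individual complexes of finite injective
  dimension.
\end{rmk}

\section{Comparison with other Gorenstein dimensions}
\label{sec:2}

\noindent
We first recall the definitions from \cite{CELTWY}. A complex $X$ of
flat modules is \emph{semi-flat} if $-\otimes_A X$ preserves
acyclicity. Flat resolutions are semi-flat, and so are extensions of
semi-flat complexes. An acyclic complex is semi-flat if and only if
its cycle modules are flat; see Christensen and Holm
\cite[Thm.~7.3]{CH}. A \emph{semi-flat-cotorsion replacement} of a
module $M$ is a semi-flat complex of flat-cotorsion modules that is
isomorphic to $M$ in the derived category. An acyclic complex $T$ of
flat-cotorsion modules is \emph{totally acyclic} if $\Hom_A(T,Y)$ is
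acyclic for every flat-cotorsion module $Y$, and the modules
$\Co_v(T)$ are then called \emph{Gorenstein flat-cotorsion}. For
$M\ne0$, the dimension $\Gfcd_A M$ is the least $g\ge0$ such that
$\Co_g(X)$ is Gorenstein flat-cotorsion for a semi-flat-cotorsion
replacement $X$ of $M$.

These notions presuppose the flat cover theorem of Bican, El Bashir,
and Enochs \cite{BEE}, which we use in this form: For every module $M$
there are exact sequences
\begin{equation}
  \label{eq:approx}
  0\to C'\to Q'\to M\to0 \qquad\text{and}\qquad 0\to M\to C\to Q\to0
\end{equation}
with $C,C'$ cotorsion and $Q,Q'$ flat. For $Q$ flat and $C$ cotorsion,
$\Ext_A^i(Q,C)$ vanishes for all $i\ge1$. So flat resolutions compute
$\Ext_A(-,C)$, and the class of cotorsion modules is closed under
extensions and cokernels of monomorphisms. By \eqref{eq:approx} every
cotorsion module has a flat resolution $F$ with all the modules
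$\Co_v(F)$ cotorsion. We call such a resolution \emph{special}; its
terms are flat-cotorsion.

The next result is a special case of \cite[Thm.~1.1]{CET}. The proof
follows the same idea, but for an injective module it needs no
periodicity theorem.

\begin{prp}
  \label{prp:inj}
  For every injective $A$-module $I\ne0$ one has
  $\fd_A I\le\Gfcd_A I$.
\end{prp}

\begin{proof}
  Assume that $g=\Gfcd_A I$ is finite. Choose a semi-flat-cotorsion
  replacement $X$ of $I$ and a totally acyclic complex $T$ of
  flat-cotorsion modules with $\Co_g(X)\cong\Co_g(T)$; call this
  module $G$. There is a quasi-isomorphism to $X$ from a projective
  resolution of $I$. Its cone is acyclic and semi-flat, so it has flat
  cycles, and $\Hom_A(-,Y)$ leaves it acyclic for every cotorsion
  module $Y$. In degrees $\ge g$ both $X$ and $T$ are flat resolutions
  of $G$. Hence one has
  \begin{equation*}
    \Ext_A^{g+1}(I,Y)\cong\HH^{g+1}(\Hom_A(X,Y))\cong\Ext^1_A(G,Y)
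    \cong\HH^{g+1}(\Hom_A(T,Y))\:.
  \end{equation*}

  Let $F$ be a special resolution of $I$ and set $K_v=\Co_v(F)$. The
  sequences
  \begin{equation*}
    0\lra\Hom_A(T,K_{v+1})\lra\Hom_A(T,F_v)\lra\Hom_A(T,K_v)\lra0
  \end{equation*}
  are exact, as $K_{v+1}$ is cotorsion. The middle complexes are
  acyclic, and so is $\Hom_A(T,K_0)$ because $K_0\cong I$ is
  injective. By induction every $\Hom_A(T,K_v)$ is acyclic. With
  $Y=K_{g+1}$ one now gets
  $\Ext^1_A(K_g,K_{g+1})\cong\Ext_A^{g+1}(I,K_{g+1})=0$. Thus $K_g$ is
  a summand of $F_g$ and hence flat.
\end{proof}

For the opposite direction we repeat the construction in
Lemma~\ref{lem:upper} with special resolutions, as is done in the
proof of \cite[Thm.~2.3]{CET}.

\begin{thm}
  \label{thm:fc}
  Every $A$-module $M$ satisfies $\Gfcd_A M\le\Gwgldim(A)$. Moreover,
  the conditions in Theorem~\ref{thm:sym} are equivalent to:
  \begin{enumerate}
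  \item[$(v)$] Every module over $A$ or $\Aop$ has finite Gorenstein
    flat-cotorsion dimension.
  \end{enumerate}
\end{thm}

\begin{proof}
  Assume that $n=\Gwgldim(A)$ is finite; by Corollary~\ref{cor:sym} it
  equals $\s(A)$. A flat-cotorsion module $Y$ has $\id_A Y\le n$ by
  Lemma~\ref{lem:key}(a). For an acyclic complex $T$ of flat-cotorsion
  modules, dimension shifting therefore gives
  \begin{equation*}
    \Ext^1_A(\Co_v(T),Y)\cong\Ext_A^{n+1}(\Co_{v-n}(T),Y)=0
  \end{equation*}
  for all $v$, so $T$ is totally acyclic.

  Take $0\to M\to C\to Q\to0$ as in \eqref{eq:approx} and a special
  resolution $F$ of $C$. The cosyzygies of $C$ in an injective
  resolution are cotorsion. Run the construction in
  Lemma~\ref{lem:upper} for $C$ with special resolutions, starting
  with $F$, in place of projective ones. The liftings required in the
  Horseshoe Lemma exist, as they are liftings of maps from flat
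  modules along surjections with cotorsion kernels. Each module $W^j$
  is flat, and it is cotorsion as an extension of $K^{j+1}$ by $K^j$.
  Splicing with the part of $F$ in degrees $\ge n$ exhibits $\Co_n(F)$
  as a cokernel in an acyclic complex of flat-cotorsion modules. So
  $\Co_n(F)$ is Gorenstein flat-cotorsion.

  Repeated use of \eqref{eq:approx} yields an acyclic complex
  $0\to Q\to X_{-1}\to X_{-2}\to\cdots$ with flat cycles and each
  $X_v$ flat-cotorsion. Join it to $F$ by the composite
  $F_0\to C\to Q\to X_{-1}$ to get a complex
  \begin{equation*}
    X=\quad\cdots\lra F_1\lra F_0\lra X_{-1}\lra X_{-2}\lra\cdots\:.
  \end{equation*}
  The subcomplex $\cdots\to F_1\to\operatorname{Ker}(F_0\to Q)\to0$ is
  a flat resolution of $M$, and the quotient is the acyclic complex
  just constructed. Both are semi-flat, so $X$ is a
  semi-flat-cotorsion replacement of $M$. As $\Co_n(X)=\Co_n(F)$, one
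  has $\Gfcd_A M\le n$.

  By this inequality and Corollary~\ref{cor:sym}, condition $(i)$
  implies $(v)$. If $(v)$ holds, then all injective modules over $A$
  and $\Aop$ have finite flat dimension by Proposition~\ref{prp:inj}.
  These dimensions are bounded, since a product of injective modules
  is injective and has each factor as a summand. Thus $(iii)$ holds.
\end{proof}

Finally, let $\Ggldim(A)$ be the supremum of the Gorenstein projective
dimensions of all $A$-modules and $\splf(A)$ the supremum of the
projective dimensions of flat $A$-modules. Together with
Theorem~\ref{thm:fc}, the next result contains \cite[Thm.~2.3]{CET}.
The first inequality is due to Wang, Yang, Shao, and Zhang
\cite[Thm.~3.7]{WYSZ}; see also \cite{CELTW}.

\begin{cor}
  For every ring $A$ one has
  \begin{equation*}
    \Gwgldim(A)\le\Ggldim(A)\le\Gwgldim(A)+\splf(A)\:.
  \end{equation*}
\end{cor}

\begin{proof}
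  Assume that $m=\Ggldim(A)$ is finite. Then $m$ bounds the projective
  dimension of every injective module \cite[Thm.~4.1]{Emm} and of
  every module of finite projective dimension \cite[Thm.~2.28]{Hol}.
  By Jensen \cite[Prop.~6]{Jen}, the latter bound implies that flat
  modules, and hence modules of finite flat dimension, have finite
  projective dimension. Thus $\s(A)\le m$, and
  Corollary~\ref{cor:sym} gives the first inequality.

  Now assume that $n=\Gwgldim(A)=\s(A)$ and $d=\splf(A)$ are finite.
  Injective modules then have projective dimension at most $n+d$. The
  construction in Lemma~\ref{lem:upper}, with $n+d$ in place of $n$,
  exhibits an $(n+d)^{\mathrm{th}}$ syzygy of any given module as a
  cokernel in an acyclic complex $T$ of projective modules. A
  $d^{\mathrm{th}}$ cosyzygy of a projective module $P$ is cotorsion
  and has finite flat dimension, so $\id_A P$ is finite by
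  Lemma~\ref{lem:key}(a). Hence $\Hom_A(T,P)$ is acyclic, and the
  syzygy is Gorenstein projective.
\end{proof}

\end{document}
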